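\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Sums up to similarity, differences up to equivalence]{On maps of $\B(X)$ preserving sums up to similarity or differences up to equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Moln\'ar proved that on a separable Hilbert space $H$ of dimension at least three, every map $\phi$ of $\B(H)$ for which $\phi(A)+\phi(B)$ is always unitarily similar to $A+B$ is a *-automorphism. We show that in infinite dimensions ordinary similarity already forces $\phi$ to be an automorphism. This holds on every Hilbert space and on every Banach space with weak* separable dual. For the latter spaces we prove much more: if $\phi(A)-\phi(B)$ is merely equivalent to $A-B$ for all $A,B$, then $\phi(A)=UAV+C$ with fixed invertible $U,V$. No linearity, continuity or surjectivity is assumed. For the Hilbert space of dimension $\aleph_1$, this stronger statement is true if and only if $2^{\aleph_0}<2^{\aleph_1}$.
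\end{abstract}

\maketitle

\section{Introduction and Statements of the Results}

Following \v Semrl \cite{Sem}, a self-map of an algebra is called a 2-local automorphism if it agrees with some automorphism on each pair of elements. Write $\B(X)$ for the algebra of bounded linear operators on a Banach space $X$. \v Semrl showed that for a separable Hilbert space $H$, the 2-local automorphisms of $\B(H)$ are automorphisms. See \cite{M03} for Banach spaces with Schauder bases, \cite{AK} for nonseparable Hilbert spaces, and \cite{TX} for separable $C^*$-algebras.

Moln\'ar \cite{M19} discovered that for *-automorphisms it suffices to know the sum of the two defining equations. Let $H$ be separable with $\dim H\geq 3$, and let $\phi:\B(H)\to\B(H)$ satisfy
\begin{equation}\label{E:sum}
\phi(A)+\phi(B)=\theta_{A,B}(A+B)
\end{equation}
for all $A,B$, with *-automorphisms $\theta_{A,B}$. By \cite[Theorem 1]{M19}, $\phi$ is then a *-automorphism. Condition \eqref{E:sum} also covers linear local automorphisms, which were studied in \cite{LS, BS}.

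Moln\'ar's argument, like its later development by Mori \cite{Mori}, depends on $\phi$ being an isometry. If the $\theta_{A,B}$ are arbitrary algebra automorphisms, then \eqref{E:sum} gives no uniform norm estimate, and much less has been known. Moln\'ar \cite{M22} proved that on $M_n(\C)$, $n\ge3$, such a map is an automorphism or an antiautomorphism. Wang and Wong \cite[Proposition 2.1]{WW} treated standard operator algebras under the assumption that the range of $\phi$ contains all rank-one idempotents. They determined $\phi$ on the finite rank operators, and reached the other operators by assuming continuity in the weak operator topology as well. Our first theorem needs neither assumption.

All spaces in this paper are complex, and $X'$ is the dual of $X$. Recall that $X'$ is weak* separable exactly when countably many functionals separate the points of $X$. This is so for all separable spaces and their duals.

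\begin{theorem}\label{T:sim}
Let $X$ be a Hilbert space of arbitrary dimension, or a Banach space with weak* separable dual. Let $\phi:\B(X)\to\B(X)$ be any map such that for all $A,B\in\B(X)$ equation \eqref{E:sum} holds with some algebra automorphism $\theta_{A,B}$ of $\B(X)$. If $\dim X=\infty$, then $\phi$ is an algebra automorphism. If $\dim X<\infty$, then $\phi$ is an automorphism or an antiautomorphism.
\end{theorem}

Condition \eqref{E:sum} implies that $\phi(A)-\phi(B)$ is similar to $A-B$. In fact, even similarity is more than we need. Call $D_1,D_2\in\B(X)$ \emph{equivalent} if $D_1=UD_2V$, where $U,V$ are bounded bijections of $X$, both linear or both conjugate-linear. This relation preserves neither norms, nor spectra, nor traces, nor idempotents.

\begin{theorem}\label{T:eq}
Let $X$ be an infinite dimensional Banach space with weak* separable dual. Let $\phi:\B(X)\to\B(X)$ be any map such that $\phi(A)-\phi(B)$ is equivalent to $A-B$ for all $A,B\in\B(X)$. Then
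\[
\phi(A)=UAV+C,\quad A\in\B(X),
\]
where $C\in\B(X)$ and $U,V$ are bounded bijections of $X$, both linear or both conjugate-linear.
\end{theorem}

The converse is obvious. The closest result known to us is that of Havlicek and \v Semrl \cite{HS}, who described the \emph{bijections} of $\B(H)$ preserving invertibility of differences in both directions. In Theorem \ref{T:eq} surjectivity is part of the conclusion, and it is the main difficulty.

One would like Theorem \ref{T:eq}, like Theorem \ref{T:sim}, to hold for all Hilbert spaces. The first nonseparable case already cannot be decided in ZFC.

\begin{theorem}\label{T:aleph}
Let $H$ be a Hilbert space of dimension $\aleph_1$. The assertion of Theorem \ref{T:eq} holds with $H$ in place of $X$ if and only if $2^{\aleph_0}<2^{\aleph_1}$.
\end{theorem}

Thus the assertion is true under the continuum hypothesis, and false under Martin's axiom together with the negation of the continuum hypothesis.

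\section{Proofs}

We obtain Theorem \ref{T:eq} from a stronger result, which retains only three consequences of equivalence and for which the class of spaces can be determined exactly.

For an operator $D$ and $n\geq0$, let $\delta_n(D)$ be the distance from $D$ to the closed set of operators of rank at most $n$. These are the approximation numbers of $D$. We consider maps $\phi:\B(X)\to\B(Y)$ with some of the following properties, each required for all $A,B\in\B(X)$.
\begin{itemize}
\item[(a)] There is $c>0$, depending on $A,B$, such that
\[
c^{-1}\delta_n(A-B)\leq\delta_n(\phi(A)-\phi(B))\leq c\,\delta_n(A-B),\quad n\geq 0.
\]
\item[(b)] $\phi(A)-\phi(B)$ is invertible if and only if $A-B$ is.
\item[(c)] If $A-B$ is injective, then $\phi(A)-\phi(B)$ is injective or has dense range.
\end{itemize}
We call $\phi$ \emph{standard} if it has one of the forms
\[
A\mapsto UAV+C,\qquad A\mapsto UA'V+C.
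\]
Here $A'$ is the Banach space adjoint, $C\in\B(Y)$, and $U,V$ are bounded bijections between the appropriate spaces, both linear or both conjugate-linear.

\begin{theorem}\label{T:main}
For an infinite dimensional Banach space $X$ the following are equivalent.
\begin{itemize}
\item[(i)] $X'$ is weak* separable.
\item[(ii)] For every Banach space $Y$, every map $\phi:\B(X)\to\B(Y)$ satisfying {\rm (a), (b), (c)} is standard.
\end{itemize}
\end{theorem}

We first fix some terminology. A map $\phi:\B(X)\to\B(Y)$ is \emph{admissible} if $\dim X=\infty$ and (a), (b) hold. By (a), such a map preserves finite ranks of differences. Its translates
\[
\phi_A(D)=\phi(A+D)-\phi(A),\quad D\in\B(X),
\]
are admissible too.

To handle both standard forms at once, we let $(E,F)$ be one of the pairs $(Y,Y')$, $(Y',Y)$, with the natural bilinear pairing $\la\cdot,\cdot\ra$. We put $\Phi(A)=\phi(A)$ in the first case and $\Phi(A)=\phi(A)'$ in the second. Thus $\Phi(A)$ acts on $E$, its transpose $\Phi(A)^t$ acts on $F$, and these two operators are $\phi(A)$ and $\phi(A)'$ in some order. A subset of one member of a dual pair is \emph{total} if its annihilator in the other member is zero. In any dual pair, $u\otimes v$ is the operator $y\mapsto\la y,v\ra u$.

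For idempotents $P,Q$ we write $P\leq Q$ if $PQ=QP=P$, and $P\perp Q$ if $PQ=QP=0$. These relations hold exactly when $Q-P$, respectively $P+Q$, is an idempotent.

A sequence $(x_k,f_k)_{k\geq1}$ in $X\times X'$ is biorthogonal if $f_j(x_k)=0$ for $j\neq k$ and $f_k(x_k)=1$. Given linearly independent $f_0,g_1,g_2,\ldots\in X'$, there is a biorthogonal sequence with
\begin{equation}\label{E:bio}
\operatorname{span}\{f_k:k\geq1\}=\operatorname{span}\{g_k:k\geq1\},\qquad f_0(x_k)=0\quad(k\geq1).
\end{equation}
Indeed, put recursively $f_n=g_n-\sum_{1\leq k<n}g_n(x_k)f_k$, and choose $x_n$ in the kernels of $f_0,\ldots,f_{n-1}$ with $f_n(x_n)=1$.

We use the non-surjective version of the fundamental theorem of projective geometry; see \cite{F}.

\begin{theorem*}
Let $s$ be an injective map from the projective space of a complex vector space $W_1$ to that of a complex vector space $W_2$. Suppose that $s$ sends collinear points to collinear points and that its range is not contained in a line. Then $s([x])=[Sx]$, where $S:W_1\to W_2$ is injective and $\sigma$-semilinear for some field homomorphism $\sigma:\C\to\C$.
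\end{theorem*}

Our first lemma describes admissible maps on rank-one operators. Testing invertibility by rank-one perturbations is a familiar device, used for example in \cite{HS}. The proof of the continuity of $\sigma$ is a variant of an argument of Kakutani and Mackey \cite{KM}.

\begin{lemma}\label{L:one}
Let $\phi$ be admissible and $\phi(0)=0$. For one of the two choices of $(E,F)$ there are injective $\sigma$-semilinear maps $S:X\to E$ and $T:X'\to F$, where $\sigma$ is the identity or the conjugation, such that
\begin{equation}\label{E:one}
\Phi(x\otimes f)=Sx\otimes Tf,\qquad \la\Phi(A)^{-1}Sx,Tf\ra=\sigma(f(A^{-1}x))
\end{equation}
for all $x\in X$, $f\in X'$ and invertible $A\in\B(X)$.
\end{lemma}

\begin{proof}
Call two rank-one operators neighbours if their difference has rank at most one, that is, if they have the same range or the same kernel. The map $\phi$ preserves this relation in both directions. Two rank-one operators are proportional exactly when they have the same neighbours. Hence nonproportional ones have nonproportional images.

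For nonzero $x,f$ let $\mathcal L_x=\{x\otimes g:g\neq0\}$ and $\mathcal R_f=\{z\otimes f:z\neq0\}$. The image of each of these sets consists of mutual neighbours, not all proportional. So it has either a common range or a common kernel, but not both. The sets $\phi(\mathcal L_x)$ and $\phi(\mathcal R_f)$ meet, and their union contains two operators which are not neighbours. They are therefore of opposite types, for all $x,f$. Consequently, for the right choice of $(E,F)$, the range of $\Phi(x\otimes f)$ is a point $s([x])$ of the projective space of $E$ which depends only on $[x]$, and the range of $\Phi(x\otimes f)^t$ is a point $t([f])$ which depends only on $[f]$. The maps $s,t$ are injective.

Let $G$ be an idempotent of rank two and let $x\neq0$ lie in its range. There is an idempotent $x\otimes f\leq G$. The rank-two operator $\Phi(G)$ is the sum of $\Phi(x\otimes f)$ and a rank-one operator, so its range contains $s([x])$. Thus $s$ preserves collinearity, and the range of $\Phi(G)$ is spanned by values of $s$.

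Suppose that all values of $s$ lie in a two-dimensional space $W$. Let $P=R_1+R_2+R_3$ be a sum of mutually orthogonal rank-one idempotents. Each $\Phi(P-R_i)$ has range $W$. Since $\Phi(P)$ has rank three, some $v\in F$ annihilates $W$ and satisfies $\Phi(P)^tv\neq0$. This last vector spans the ranges of both rank-one operators $\Phi(P)^t-\Phi(P-R_i)^t$, $i=1,2$. Their difference then has rank at most one, although $R_1-R_2$ has rank two. So the range of $s$ is not contained in a line. The same arguments apply to $t$. By the theorem quoted above,
\[
\Phi(x\otimes f)=d(x,f)^{-1}Sx\otimes Tf,\quad x\neq0,\ f\neq0,
\]
where $d(x,f)$ is a nonzero scalar, and $S,T$ are injective and semilinear with respect to some field homomorphisms $\sigma,\tau$.

For invertible $A$ put $b_A(x,f)=\la\Phi(A)^{-1}Sx,Tf\ra$. Property (b) for the pair $A$, $x\otimes f$ says that, for nonzero $x,f$,
\begin{equation}\label{E:test}
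f(A^{-1}x)=1\iff b_A(x,f)=d(x,f).
\end{equation}
If $x,z$ are independent and $f\neq0$, there is an invertible $A$ with $f(A^{-1}x)=f(A^{-1}z)=1$. Hence
\begin{equation}\label{E:aff}
d(\lambda x+(1-\lambda)z,f)=\sigma(\lambda)d(x,f)+(1-\sigma(\lambda))d(z,f),\quad\lambda\in\C.
\end{equation}
Applying this to both sides of $\frac13(2x)+\frac23z=\frac23x+\frac13(2z)$, we see that $2d(x,f)-d(2x,f)$ does not depend on $x$. By symmetry, $2d(x,f)-d(x,2f)$ does not depend on $f$. As $d(2x,f)=d(x,2f)$, both expressions equal a constant $c$.

Put $\ell=d-c$, and let $\ell(x,f)=0$ if $x=0$ or $f=0$. Then $\ell$ satisfies \eqref{E:aff} and $\ell(2x,f)=2\ell(x,f)$. Taking $\lambda=1/2$ shows that $\ell(\cdot,f)$ is additive on independent vectors. Replacing $x$ by $x+z$ in \eqref{E:aff} now gives $\ell(\lambda x,f)=\sigma(\lambda)\ell(x,f)$. Thus $\ell$ is $\sigma$-semilinear in $x$, and similarly $\tau$-semilinear in $f$. By \eqref{E:test}, for nonzero $x,f$ we have $(b_A-\ell)(x,f)=c$ exactly when $f(A^{-1}x)=1$. Doubling $x$ shows that $c\neq0$. Semilinearity yields
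\[
(b_A-\ell)(x,f)=c\,\sigma(f(A^{-1}x))=c\,\tau(f(A^{-1}x))
\]
for all $x,f$. In particular, $\sigma=\tau$.

Subtracting these identities for $A=I/2$ and $A=I$, we get $c\,\sigma(f(x))=\la MSx,Tf\ra$ with an operator $M$ on $E$. Suppose that $\sigma$ is discontinuous, and hence unbounded near $0$. Take a biorthogonal sequence $(x_n,f_n)$ and scalars $a_n$ with $\|a_nx_n\|\leq2^{-n}$ and $|\sigma(a_n)|\geq n\|Tf_n\|$. For $x=\sum a_nx_n$ we obtain $n|c|\leq\|MSx\|$ for all $n$, which is absurd. So $\sigma$ is the identity or the conjugation.

If $\ell$ were nonzero, it would now take the value $-c$, and $d$ would vanish somewhere. Hence $\ell=0$, and it remains to replace $S$ by $S/c$.
\end{proof}

We call $A\in\B(X)$ a \emph{regular point} of an admissible map $\phi$ if the operators $\phi_A(R)$, with $R$ of rank one, have zero common kernel, and so do their adjoints. Equivalently, the maps $S,T$ which Lemma \ref{L:one} associates with $\phi_A$ both have total range.

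\begin{lemma}\label{L:reg}
Let $\phi$ be admissible. If for every $B\in\B(X)$ there is a regular point $A$ such that $B-A$ is invertible, then $\phi$ is standard.
\end{lemma}

\begin{proof}
Let $A$ be regular, let $\Phi,S,T$ belong to $\phi_A$, and put $M=\Phi(I)$. We have $\la M^{-1}Sx,Tf\ra=\sigma(f(x))$. Since both ranges are total, $S$ and $T$ have closed graphs and are bounded. The same identity then shows that they are bounded below. The one which takes values in $Y$ has dense range, so it is bijective.

Let $D$ be invertible. If $E=Y$, then \eqref{E:one} and the totality of $T(X')$ give $\phi_A(D)^{-1}S=\phi_A(I)^{-1}SD^{-1}$. If $F=Y$, then the totality of $S(X)$ gives $\phi_A(D)^{-1}T=\phi_A(I)^{-1}T(D')^{-1}$. Accordingly,
\[
\phi_A(D)=SDS^{-1}\phi_A(I)\quad\text{or}\quad\phi_A(D)=TD'T^{-1}\phi_A(I).
\]
Thus $\phi$ agrees with a standard map on the open set $\{A+D:D\text{ invertible}\}$. As $A$ runs through the regular points, these sets cover $\B(X)$. Any two of them meet, since each contains $\lambda I$ for large $\lambda$. Standard maps are real-affine, so two of them which agree on a nonempty open set are equal. The lemma follows.
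\end{proof}

The next lemma is the key to finding regular points. Although $\phi$ is not known to be continuous, it can be controlled on sums of sufficiently rapidly convergent series.

\begin{lemma}\label{L:key}
Let $\phi$ be admissible, let $A\in\B(X)$, and let $R_k=x_k\otimes f_k$ for a biorthogonal sequence $(x_k,f_k)$. There is an absolutely convergent series $K=\sum t_kR_k$, with all $t_k\neq0$, such that
\[
\bigcap_k\ker\phi_A(R_k)\subset\ker\phi_A(K),\qquad\bigcap_k\ker\phi_A(R_k)'\subset\ker\phi_A(K)'.
\]
\end{lemma}

\begin{proof}
Replacing $\phi$ by $\phi_{A-I}(I)^{-1}\phi_{A-I}(\cdot)$, we may assume that $A=I$, $\phi(0)=0$ and $\phi(I)=I$. Let $\Phi,S,T$ be given by Lemma \ref{L:one} for $\phi$ itself. Whenever $I+D$ is invertible, define
\[
\chi(D)=\Phi\big((I+D)^{-1}\big)^{-1}-I.
\]
Then $\chi(0)=0$, and \eqref{E:one} gives
\begin{equation}\label{E:comp}
\la\chi(D)Sx,Tf\ra=\sigma(f(Dx)).
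\end{equation}
Taking adjoints does not increase $\delta_n$. So (a) and two applications of the identity $B_1^{-1}-B_2^{-1}=B_1^{-1}(B_2-B_1)B_2^{-1}$ show that
\begin{equation}\label{E:appr}
\delta_n(\chi(D_1)-\chi(D_2))\leq c(D_1,D_2)\,\delta_n(D_1-D_2),\quad n\geq0.
\end{equation}

Put $u_k=Sx_k$, $v_k=Tf_k$ and $\mu_n=\max\{n,\|u_k\|,\|v_k\|:k\leq n\}$. Choose $0<\varepsilon_k<1$ so that the tails $r_n=\sum_{k>n}\varepsilon_k\|R_k\|$ satisfy $r_0\leq1/2$ and
\begin{equation}\label{E:fast}
r_n\leq\frac{\varepsilon_1\cdots\varepsilon_n}{n\,(n+2)!\,\mu_n^{3n+2}},\quad n\geq1.
\end{equation}
This can be done recursively: make $\varepsilon_k\|R_k\|$ smaller than $2^{-k}$ times each of the bounds required of $r_0,\ldots,r_{k-1}$. Let
\[
L=\sum_k\varepsilon_kR_k,\qquad G_k=\varepsilon_k^{-1}\,\chi(L)u_k\otimes\chi(L)^tv_k.
\]
With the convention $\varepsilon_0R_0=0$, we claim that for every $m\geq0$
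\begin{equation}\label{E:series}
\big\la(\chi(L)-\chi(\varepsilon_mR_m))y,g\big\ra=\sum_{k\geq1,\ k\neq m}\la G_ky,g\ra,\quad y\in E,\ g\in F.
\end{equation}

Fix $m,y,g$ and put $G=\chi(L)-\chi(\varepsilon_mR_m)$. If $m\geq1$, then $\chi(\varepsilon_mR_m)$ is a rank-one operator $p\otimes q$. By \eqref{E:comp}, the product $\la u_i,q\ra\la p,v_j\ra$ is nonzero exactly when $i=j=m$. Hence $\la u_k,q\ra=\la p,v_k\ra=0$ for $k\neq m$. In all cases, therefore,
\[
Gu_k=\chi(L)u_k,\qquad G^tv_k=\chi(L)^tv_k\qquad(k\neq m).
\]
For $n>m$ let $J_n=\{1,\ldots,n\}\setminus\{m\}$. Consider the determinant of order $|J_n|+1$
\[
\Delta_n=\det\begin{pmatrix}\la Gu_j,v_i\ra&\la Gy,v_i\ra\\ \la Gu_j,g\ra&\la Gy,g\ra\end{pmatrix}_{i,j\in J_n}.
\]
By \eqref{E:comp}, the upper left block is diagonal with entries $\varepsilon_k$. Thus
\begin{equation}\label{E:schur}
\Delta_n=\Big(\prod_{k\in J_n}\varepsilon_k\Big)\Big(\la Gy,g\ra-\sum_{k\in J_n}\la G_ky,g\ra\Big).
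\end{equation}
On the other hand, $\delta_{|J_n|}(L-\varepsilon_mR_m)\leq r_n$. By \eqref{E:appr}, there is an operator of rank at most $|J_n|$ within distance $cr_n$ of $G$, where $c$ is independent of $n$. The corresponding determinant for this operator is zero. For large $n$, the entries of both matrices have modulus at most $\mu_n^3$, and corresponding entries differ by at most $cr_n\mu_n^2$. Expanding the determinants and using \eqref{E:fast}, we get
\[
|\Delta_n|\leq(n+2)!\,\mu_n^{3n+2}\,cr_n\leq\frac cn\prod_{k\in J_n}\varepsilon_k.
\]
Together with \eqref{E:schur}, this proves \eqref{E:series}.

Subtracting \eqref{E:series} for $m\geq1$ from the same formula for $m=0$ gives $G_m=\chi(\varepsilon_mR_m)$. Consequently,
\begin{equation}\label{E:normal}
\la\chi(L)y,g\ra=\sum_k\la\chi(\varepsilon_kR_k)y,g\ra,\quad y\in E,\ g\in F.
\end{equation}
Put $t_k=-\varepsilon_k/(1+\varepsilon_k)$ and $K=\sum t_kR_k$. Then $I+t_kR_k=(I+\varepsilon_kR_k)^{-1}$ and $I+K=(I+L)^{-1}$. Lemma \ref{L:one}, applied to $\phi_I$, shows that $\phi_I(t_kR_k)=t_k\phi_I(R_k)$. So if $y\in E$ is fixed by every $\Phi(I+R_k)$, it is fixed by every $\Phi(I+t_kR_k)$, that is, $\chi(\varepsilon_kR_k)y=0$ for all $k$. By \eqref{E:normal} we have $\chi(L)y=0$, so $y$ is fixed by $\Phi(I+K)$. The same reasoning applies to the transposes. These are the two required inclusions.
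\end{proof}

We are ready to prove Theorems \ref{T:main} and \ref{T:eq}.

\begin{proof}[Proof of Theorem \ref{T:main}]
Assume (i) and let $\phi$ satisfy (a), (b), (c). By Lemma \ref{L:reg}, it suffices to show that every $A\in\B(X)$ is regular. Let $\Phi,S,T$ belong to $\phi_A$ and put $M=\Phi(I)$, so that $\la M^{-1}Sx,Tf\ra=\sigma(f(x))$.

We first show that $T$ maps every countable total set $N\subset X'$ to a total set. The span of $N$ has countably infinite dimension, so there is $f_0\in X'$ outside it. By \eqref{E:bio}, there is a biorthogonal sequence $(x_k,f_k)$ such that the $f_k$ have the same span as $N$ and $f_0(x_k)=0$ for all $k$. Let $K$ be given by Lemma \ref{L:key}. Since $f_k(Kx)=t_kf_k(x)$, the operator $K$ is injective. By (c), at least one of $\Phi(K)$, $\Phi(K)^t$ is injective. The nonzero vector $(M^{-1})^tTf_0$ annihilates every $Sx_k$, so by Lemma \ref{L:key} it lies in the kernel of $\Phi(K)^t$. Hence $\Phi(K)$ is injective. By the other inclusion in that lemma, no nonzero vector is annihilated by all $Tf_k$. So $T(N)$ is total. In particular, $T(X')$ is total.

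Next let $y\in E$, and consider the linear functional $\lambda(f)=\sigma(\la y,Tf\ra)$ on $X'$. Suppose that it is not the evaluation at a point of $X$. Choose $h\in X'$ with $\lambda(h)=1$, and a total sequence $(g_k)$ in $X'$. The functionals $g_k-\lambda(g_k)h$ belong to $\ker\lambda$. Their common kernel meets $\ker h$ trivially, so it has dimension at most one. If it is spanned by $x_0\neq0$, then some element of $\ker\lambda$ does not vanish at $x_0$, because $\lambda$ is not a multiple of the evaluation at $x_0$. In either case $\ker\lambda$ contains a countable total set $N$. As $T(N)$ annihilates $y$, we get $y=0$ and $\lambda=0$, a contradiction.

Thus there is $x\in X$ with $\la y,Tf\ra=\sigma(f(x))$ for all $f$. Since $T(X')$ is total, $y=M^{-1}Sx$. So $S$ is surjective and $A$ is regular. This proves (ii).

Now assume that (i) fails. Let $\mathcal A$ be the norm closure of the finite rank operators on $X$. No element of $\mathcal A$ is injective, since its kernel contains the common kernel of countably many functionals. Order the set $\Gamma=\B(X)/\mathcal A$ linearly. Let $Z$ be the Hilbert space with an orthonormal basis $(e_J)$ indexed by the finite subsets of $\Gamma$. The formula
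\[
W_\gamma e_J=(-1)^{|\{\beta\in J:\beta<\gamma\}|}e_{J\triangle\{\gamma\}}
\]
defines the usual Clifford generators, which are mutually anticommuting unitary involutions. Hence $(W_\beta-W_\gamma)^2=2I$ for $\beta\neq\gamma$. Define $\phi(A)=A\oplus W_{A+\mathcal A}$ on $Y=X\oplus Z$.

If $D=A-B\in\mathcal A$, then $\phi(A)-\phi(B)=D\oplus0$ and $D$ is not injective. Otherwise $\phi(A)-\phi(B)$ is the direct sum of $D$ and an invertible operator, and both sequences in (a) are bounded above and away from zero. So (a), (b), (c) hold. But $\phi$ is not standard, because $\phi(0)-2\phi(I)+\phi(2I)$ has square $0\oplus6I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:eq}]
The hypothesis implies (a), (b), (c), so $\phi$ is standard. The preceding proof produced an injective operator $K$ with range in the kernel of a nonzero functional $f_0$. Then $\phi(K)-\phi(0)$ is injective while $K'$ is not. This excludes the second standard form.
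\end{proof}

On a nonseparable Hilbert space no compact operator is injective, so Theorem \ref{T:sim} requires another way to find regular points. We adapt to nonlinear maps the classical argument with almost disjoint sets which shows that the Calkin algebra has no nonzero representation on a separable space. Below, the rank of an operator is the Hilbert dimension of the closure of its range, and a projection is a self-adjoint idempotent.

\begin{lemma}\label{L:hilb}
Let $H$ be an infinite dimensional Hilbert space and let $\phi:\B(H)\to\B(H)$ be admissible. Suppose that, for all $A,B$, the operator $\phi(A)-\phi(B)$ has the same rank as $A-B$ and is annihilated by every real polynomial which annihilates $A-B$. Then $\phi$ is standard.
\end{lemma}

\begin{proof}
Let $N_A$ be the linear span of the ranges of all $\phi_A(R)$ with $R$ of rank one. The hypotheses are inherited by the translates of $\phi$ and by $A\mapsto\phi(A^*)^*$. It is therefore enough to assume $\phi(0)=0$ and prove that $N_0$ is dense. Indeed, every point is then regular, and Lemma \ref{L:reg} applies.

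Let $\psi=\phi_A$. For idempotents $P,Q$, the polynomial $z^2-z$ shows that $\psi(P)$ and $-\psi(-Q)$ are idempotents, and that
\begin{equation}\label{E:order}
P\leq Q\ \Longrightarrow\ \psi(P)\leq\psi(Q),\qquad P\perp Q\ \Longrightarrow\ \psi(P)\perp-\psi(-Q).
\end{equation}
By Lemma \ref{L:one}, every translate of $\phi$ is odd on rank-one operators.

Fix an idempotent $P$, and let $\mathcal S$ be the set of rank-one idempotents $R$ with $R\leq P$ or $R\perp P$. The vectors $x$ occurring in the operators $x\otimes f\in\mathcal S$ span $H$, and the functionals $f$ span $H'$. By Lemma \ref{L:one}, for every $B$ the space $N_B$ is spanned by the ranges of $\phi_B(R)$, $R\in\mathcal S$. We have
\[
\phi_{A+P}(R)=\begin{cases}\psi(P+R)-\psi(P)&\text{if }R\perp P,\\ \psi(P)-\psi(P-R)&\text{if }R\leq P.\end{cases}
\]
In both cases \eqref{E:order} gives $\phi_{A+P}(R)\psi(R)=\psi(R)$. So the rank-one operators $\phi_{A+P}(R)$ and $\psi(R)$ have the same range, and $N_{A+P}=N_A$. Moreover, $\psi(P)\psi(R)$ is $0$ or $\psi(R)$ for $R\in\mathcal S$, so $\phi(A+P)-\phi(A)$ leaves $N_A$ invariant.

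Let $\mathcal G$ be the additive group generated by the idempotents. It follows that for $A\in\mathcal G$ we have $N_A=N_0$, and that $\phi(A)$ induces an operator $\pi(A)$ on $Z=H/\overline{N_0}$. The map $\pi$ inherits the hypothesis on polynomials and does not increase ranks of differences. For $A\in\mathcal G$ we have $\pi(A+I)=\pi(A)+I$, and $\pi(A+R)=\pi(A)$ for every rank-one idempotent $R$.

Suppose that $Z\neq0$. Let $\alpha$ be the least rank of a projection $P$ such that $\pi(A+P)\neq\pi(A)$ for some $A\in\mathcal G$. This cardinal exists and is infinite. Split such a $P$ into two projections of rank $\alpha$ and add them to $A$ one at a time. One of the two steps changes $\pi$, so we may assume that $P$ is orthogonal to another projection $\tilde P$ of rank $\alpha$. Replacing $\pi$ by $\pi(A+\cdot)-\pi(A)$, we may also assume that $\pi(0)=0$ and $\pi(P)\neq0$. Then \eqref{E:order} holds for $\pi$.

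We claim that $\pi(Q)\neq0$ for every projection $Q\leq P$ of rank $\alpha$. Let $P_1\perp P_2$ be projections of equal rank, and take a partial isometry $V$ with $V^*V=P_1$ and $VV^*=P_2$. In the sequence of idempotents
\[
P_1,\quad P_1+V,\quad P_2+V^*,\quad P_2
\]
the consecutive differences have square zero. The same is true of their images under $\pi$. If two idempotents differ by a square-zero operator and one of them is zero, so is the other. Hence $\pi(P_1)=0$ if and only if $\pi(P_2)=0$. Applying this to $P,\tilde P$ and then to $\tilde P,Q$ proves the claim.

There are functions $g_\xi:\alpha\to\alpha$, $\xi<\alpha^+$, any two of which agree at fewer than $\alpha$ points. We recall the standard recursion: list the functions preceding $g_\xi$ as $(h_i)_{i<\alpha}$, with repetitions allowed, and choose $g_\xi(j)\notin\{h_i(j):i\leq j\}$. Index an orthonormal basis of the range of $P$ by $\alpha\times\alpha$, and let $Q_\xi$ be the projection corresponding to the graph of $g_\xi$. By the claim, we can choose a nonzero vector $z_\xi$ in the range of each $\pi(Q_\xi)$.

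For $\eta\neq\xi$ the projection $Q_\xi Q_\eta$ has rank less than $\alpha$. By the minimality of $\alpha$ and \eqref{E:order},
\[
\pi(Q_\eta)=\pi(Q_\eta-Q_\xi Q_\eta)\perp-\pi(-Q_\xi).
\]
Thus $\pi(-Q_\xi)z_\eta=0$. On the other hand, the sum of the idempotents $p=\pi(Q_\xi)$ and $q=-\pi(-Q_\xi)$ is annihilated by $z^2-2z$. This gives $pq+qp=p+q$, and hence $pqp=p$. So $\pi(-Q_\xi)z_\xi\neq0$.

It follows that no $z_\xi$ lies in the closed span of its predecessors. All these vectors belong to the range of $\pi(P)$, so orthogonalization produces $\alpha^+$ orthonormal vectors there. But $\pi(P)$ has rank at most $\alpha$. This contradiction shows that $Z=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:sim}]
Every automorphism of $\B(X)$ is inner \cite{Ch}. Taking $B=-A$ in \eqref{E:sum} shows that $\phi$ is odd. Hence $\phi(0)=0$, and $\phi(A)-\phi(B)$ is similar to $A-B$ for all $A,B$. In particular, $\phi(\lambda I)=\lambda I$ for $\lambda\in\C$.

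Let $\dim X=\infty$. If $X'$ is weak* separable, Theorem \ref{T:eq} gives $\phi(A)=UAV$. If $X$ is a Hilbert space, Lemma \ref{L:hilb} gives the same: the second standard form is impossible, as it sends a non-surjective isometry to a non-injective operator. Now $\phi(I)=I$ yields $V=U^{-1}$, and $\phi(iI)=iI$ shows that $U$ is linear.

The finite dimensional case is in \cite{M22} for $\dim X\geq3$, and the following argument covers all finite dimensions. Polarizing $\tr(\phi(A)-\phi(B))^2=\tr(A-B)^2$ gives $\tr\phi(A)\phi(B)=\tr AB$. Since the trace form is nondegenerate, $\phi$ maps a basis to a basis and is linear. It is unital and preserves the determinant. By the classical theorem of Frobenius, it is an automorphism or an antiautomorphism.
\end{proof}

It remains to consider equivalence in dimension $\aleph_1$.

\begin{proof}[Proof of Theorem \ref{T:aleph}]
Note that $H$ and $H'$ have cardinality $2^{\aleph_0}$.

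Suppose first that $2^{\aleph_0}=2^{\aleph_1}$. An operator is determined by its values on a basis, so $\B(H)$ has cardinality $2^{\aleph_0}$. There is thus a function $h:\B(H)\to\C$ such that $h(A)=h(B)$ exactly when $A-B$ is compact. Identify $H\oplus\C$ with $H$ by a unitary, and put $\phi(A)=A\oplus h(A)$.

Let $D=A-B$. If $D$ is compact, it has an infinite dimensional zero direct summand, so $\phi(A)-\phi(B)=D\oplus0$ is unitarily similar to $D$. If $D$ is not compact, it is bounded below on an infinite dimensional spectral subspace $M$ of $|D|$. Then
\[
D=D_1\oplus D_2:M\oplus M^\perp\to DM\oplus(DM)^\perp
\]
with $D_1$ invertible. For $\mu\neq0$, the operators $D_1\oplus\mu$ and $D_1$ are both isomorphisms between Hilbert spaces of dimension $\dim M$. Hence $D\oplus\mu$ is equivalent to $D$. So $\phi$ satisfies the hypothesis of Theorem \ref{T:eq}. It is not surjective, and the conclusion fails.

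Suppose now that $2^{\aleph_0}<2^{\aleph_1}$, and let $\phi$ preserve differences up to equivalence. Then $\phi$ is admissible. Fix an orthonormal basis $(e_\xi)_{\xi<\omega_1}$. The set $\bigcup_{\xi<\omega_1}\{0,1\}^\xi$ has cardinality $2^{\aleph_0}$, so it admits an injection $j$ into the interval $[1,2]$. Let $\Omega$ be the set of functions $b:\omega_1\to\{0,1\}$ which vanish on the finite ordinals. It has cardinality $2^{\aleph_1}$. For $b\in\Omega$, define an invertible diagonal operator by $D_be_\xi=j(b|_\xi)e_\xi$. If $a\neq b$, then the set of zero diagonal entries of $D_a-D_b$ is countably infinite.

Let $B\in\B(H)$ and $A_b=B+D_b$. We claim that some $A_b$ is regular. Otherwise, for each $b$ we can choose either a nonzero $y_b\in H$ killed by all $\phi_{A_b}(R)$ with $R$ of rank one, or a nonzero $y_b\in H'$ killed by all their adjoints. Record which case occurs, the vector $y_b$, and its image under $\phi(A_b)$ or $\phi(A_b)'$, respectively. There are only $2^{\aleph_0}$ possible records, so two distinct $a,b\in\Omega$ have the same one. Write $y=y_a=y_b$.

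Apply Lemma \ref{L:key} at $A_a$, taking for the $R_k$ the projections onto those $e_\xi$ on which $D_a-D_b$ vanishes. For the resulting $K$, the operator $A_a+K-A_b$ is diagonal with nonzero entries. It is therefore injective with dense range, and so is $\phi(A_a+K)-\phi(A_b)$. In the first case, however, the lemma gives
\[
\phi(A_a+K)y=\phi(A_a)y=\phi(A_b)y,
\]
contradicting injectivity. In the second case the same equalities hold for the adjoints, contradicting the density of the range.

This proves the claim, and $\phi$ is standard by Lemma \ref{L:reg}. A non-surjective isometry again excludes the second standard form.
\end{proof}

We end with some remarks. First, separability can be dropped from both Theorem 1 and Theorem 3 of \cite{M19}. For the former, apply Theorem \ref{T:sim} and note that an automorphism preserving self-adjointness is a *-automorphism. The latter concerns maps of $\B(H)$ which agree on each pair of points with a surjective, not necessarily linear, isometry. By the description of such isometries recalled in \cite{M19}, these maps are admissible and preserve ranks of differences. Mori \cite[Sections 2 and 4]{Mori} showed that, after a translation and a multiplication by a unitary, such a map has the form $A\mapsto J(A)p+J(A)^*(I-p)$. Here $J$ is a unital Jordan *-endomorphism and $p$ is a projection commuting with its range. This map is real-linear and commutes with real polynomials, so Lemma \ref{L:hilb} shows that it is surjective.

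Second, none of the three conditions in Theorem \ref{T:main} can be omitted, even for $X=\ell_2$. If $V$ is a non-surjective isometry, then $A\mapsto VA$ satisfies (a) and (c). If the fibres of $h:\B(\ell_2)\to\C$ are the cosets of the compact operators, then $A\mapsto A\oplus h(A)$ satisfies (a) and (b). If the fibres are instead the cosets of the finite rank operators, this map satisfies (b) and (c), and it preserves the rank of every difference. So the approximation numbers in (a) cannot be replaced by ranks.

Finally, we have not considered the multiplicative condition of \cite[Theorem 2]{M19}, and we do not know the counterpart of Theorem \ref{T:aleph} for dimensions greater than $\aleph_1$.

\end{document}
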